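# Graphs with no large creatures and critters have polynomially many minimal separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gartland and Lokshtanov proved that graphs with no $k$-creature and no induced $t$-critter have quasi-polynomially many minimal separators. We prove a polynomial bound. It follows that every CMSO-definable hereditary class is either tame or feral. We also show that definability cannot be replaced by closure under induced minors, which disproves a conjecture of Gartland and Lokshtanov. Our starting point is the private-neighbour argument of Gajarský, Jaffke, Lima, Novotná, Pilipczuk, Rzążewski and Souza.

## 1. Introduction

Graphs are finite and simple. Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. Connected sets are nonempty, and we often identify a path with its vertex set. A set $X$ *dominates* $Y$ if every vertex of $Y$ has a neighbour in $X$.

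A set $S$ is a *minimal separator* of $G$ if $G-S$ has two distinct components $A,B$ with $N(A)=N(B)=S$. Such components are called *full*. A graph class is

- *tame* if its $n$-vertex members have $n^{O(1)}$ minimal separators;
- *quasi-tame* if they have $2^{\log^{O(1)}n}$ minimal separators;
- *feral* if, for some $c>1$, it has arbitrarily large members $G$ with at least $c^{|V(G)|}$ minimal separators.

On tame classes, Treewidth, Maximum Weight Independent Set, Feedback Vertex Set and many other problems can be solved in polynomial time [2, 4].

A *$k$-creature* [1] is a tuple $(A,B,X,Y)$ of disjoint vertex sets, with $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$, such that:

- $A$ and $B$ are connected, $A$ dominates $X$, and $B$ dominates $Y$;
- the only edges between $A\cup X$ and $B\cup Y$ are $x_1y_1,\dots,x_ky_k$, and all of these are present.

### Previous results

Abrishami et al. [1] conjectured that $k$-creature-free graphs are tame. Gartland and Lokshtanov [6] disproved this. To my knowledge, the best general results since then are the following.

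1. Gajarský et al. [5], improving [6], proved that $k$-creature-free graphs with no $k$-skinny-ladder as an induced minor are tame. Hence every class defined by finitely many forbidden induced subgraphs is tame or feral. Skinny ladders are themselves tame, so they are not true obstructions.
2. Milanič and Pivač [8] proved the tame/feral dichotomy for classes defined by a single forbidden induced minor or induced topological minor.
3. Gartland and Lokshtanov [7] identified a second true obstruction, the *$t$-critter*. They proved that graphs with no $k$-creature and no induced $t$-critter are **quasi-tame**. They deduced that every hereditary class definable in counting monadic second-order logic (CMSO) is **quasi-tame** or feral.

This left open whether "quasi-tame" can be replaced by "tame" in both results of [7]. We show that it can.

### New results

We need to exclude only critters of a special form.

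**Definition.** A *$t$-twisted chain* is a graph whose vertex set is partitioned into an independent set of $2t+2$ *terminals* $p_0,\dots,p_t,q_0,\dots,q_t$ and pairwise anticomplete sets $X_1,\dots,X_t$, such that for every $i\in[t]$:

- **(T1)** $N(X_i)\subseteq\{p_{i-1},p_i,q_{i-1},q_i\}$.
- **(T2)** There are $p_{i-1}$–$p_i$ paths $P_i^0,P_i^1$ and $q_{i-1}$–$q_i$ paths $Q_i^0,Q_i^1$, all with interior in $X_i$, such that $P_i^e$ is anticomplete to $Q_i^e$ for $e=0,1$, but $P_i^1$ is not anticomplete to $Q_i^0$.

A critter has the same shape, with connected sets in place of the terminals. In place of (T2), each $X_i$ must contain two distinct minimal separators between its $p$-side and its $q$-side, each leaving both sides connected through $X_i$. A twisted chain is a critter: choose these separators inside $X_i\setminus(P_i^e\cup Q_i^e)$ for $e=0,1$. Our proofs use only the definition of a twisted chain.

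**Theorem 1.** For all $k,t$ there is $C$ such that every graph on $n\ge2$ vertices with no $k$-creature and no induced $t$-twisted chain has at most $n^C$ minimal separators. In particular, graphs with no $k$-creature and no induced $t$-critter are tame.

**Theorem 2.** Let $\mathcal G$ be a CMSO-definable hereditary class. If, for some $k$, no member of $\mathcal G$ contains a $k$-creature or an induced $k$-twisted chain, then $\mathcal G$ is tame. Otherwise $\mathcal G$ is feral.

Theorem 2 covers every class defined by a finite list of forbidden induced subgraphs, induced minors and induced topological minors. It also shows that every CMSO-definable hereditary quasi-tame class is tame. The quasi-polynomial algorithms obtained by combining [7] with [2, 4] therefore run in polynomial time.

Gartland and Lokshtanov [6, Conjecture 4] conjectured that every induced-minor-closed class is tame or feral. This is false, even with "quasi-tame" in place of "tame".

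**Theorem 3.**

(a) There is an induced-minor-closed class that is neither quasi-tame nor feral.

(b) For every function $g(n)\to\infty$, there is an induced-minor-closed class that is not tame, but whose $n$-vertex members have at most $n^{g(n)}$ minimal separators for all large $n$.

### Method

The key idea of [5] is to take a minimal connected set dominating a separator, remove a vertex that does not disconnect it, and consider a private neighbour $v$ of that vertex. The part of the separator near $v$ is then covered by a bounded number of sets from a polynomial-size family.

We apply this idea to the common neighbours of many subpaths of an induced path (Lemma 5). This lets us separate many of the subpaths by a set from a polynomial-size family that meets the path in boundedly many vertices (Proposition 8). If there are too many minimal separators, then many of the paths describing them are cut by the same set. Their pieces can be exchanged independently, and this produces a twisted chain.

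The proofs of Theorems 1 and 3 are self-contained apart from the theorems of Ramsey, Erdős–Szekeres and Sauer–Shelah. Theorem 2 uses two further published results, stated in Section 6.

## 2. Basic facts

In Sections 2–5, $G$ is a $k$-creature-free graph on $n\ge 2$ vertices. We may assume $k\ge3$. Parts (c) and (d) below follow the VC-dimension argument of [6].

**Lemma 4.** Let $C$ be a connected set.

(a) Let $D$ be connected and anticomplete to $C$. If $X\subseteq N(C)\setminus N[D]$ dominates $Y\subseteq N(D)\setminus N[C]$, then fewer than $k$ vertices of $X$ suffice to dominate $Y$.

(b) Let $D$ be connected and anticomplete to $C$. There are no $k$ pairwise anticomplete connected sets $L_1,\dots,L_k$, disjoint from $C\cup D$, each of which meets $N(C)$ and $N(D)$ but not $N(C)\cap N(D)$.

(c) Let $D_1,\dots,D_k$ be connected sets that are anticomplete to $C$ and have a common vertex. There are no $x_1,\dots,x_k\in N(C)$ such that $x_i\in N(D_j)$ exactly when $i=j$.

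(d) There are at most $n^{k+1}$ sets $N(C)\cap N(D)$ with $D$ connected and anticomplete to $C$.

*Proof.* (a) Each vertex of a minimal dominating subset of $X$ has a private neighbour in $Y$. Any $k$ of these vertices and their private neighbours form a $k$-creature with $C$ and $D$.

(b) In each $L_i$ take a shortest path from $N(C)$ to $N(D)$. It has at least two vertices; call the first two $x_i,y_i$. Add the remaining vertices of all these paths to $D$, obtaining $D'$. Then $(C,D',\{x_i\}_i,\{y_i\}_i)$ is a $k$-creature.

(c) Let $b$ be the common vertex. It is adjacent to no $x_i$. In $D_i$ take a shortest path $L_i$ from $b$ to $N(x_i)$, and let $y_i$ be its last vertex. Then $(C,\bigcup_i(L_i-y_i),\{x_i\}_i,\{y_i\}_i)$ is a $k$-creature.

(d) Fix a vertex $b$. By (c), the sets $N(C)\cap N(D)$ with $b\in D$ shatter no $k$-set. By the Sauer–Shelah lemma there are at most $\sum_{i<k}\binom ni\le n^k$ of them. Now sum over $b$. ∎

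A *trace* is a set $N(x)\cap N(D)$, where $x$ is a vertex and $D$ is a connected set anticomplete to $\{x\}$. An *atom* is a trace with at most two vertices removed. By Lemma 4(d), there are at most $n^{k+2}$ traces and at most $n^{k+4}$ atoms.

## 3. Separating subpaths of a path

The first lemma adapts the private-neighbour argument of [5].

**Lemma 5.** Let $W_0,\dots,W_k$ be pairwise anticomplete induced paths. Then $T=\bigcap_iN(W_i)$ is covered by at most $k+1$ atoms, each contained in some $N(W_i)$.

*Proof.* Assume $T\neq\emptyset$. Let $B$ be a minimal subpath of $W_0$ dominating $T$, and let $u$ be an end of $B$. The atom $N(u)\cap N(W_1)$ covers $T\cap N(u)$. If $B=\{u\}$, we are done.

Otherwise put $B'=B-u$. By minimality, some $v\in T$ has no neighbour in $B'$. Since $B'$ has at most two neighbours on $W_0$, the set
$$(N(v)\cap N(B'))\setminus W_0$$
is an atom contained in $N(W_0)$. Let $Y$ be the part of $T$ not covered by these two atoms. Then $Y\subseteq N(B')\setminus N[v]$.

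Each $y\in Y$ has a common neighbour with $v$ in $W_1\cup\dots\cup W_k$. Otherwise these $k$ paths would contradict Lemma 4(b) for $\{v\}$ and $\{y\}$. Thus $X=N(v)\cap(W_1\cup\dots\cup W_k)$ dominates $Y$.

By Lemma 4(a) for $\{v\}$ and $B'$, some $X'\subseteq X$ with $|X'|<k$ dominates $Y$. The atoms $N(x)\cap N(W_0)$ for $x\in X'$ cover $Y$. ∎

**Lemma 6.** For every $s$ there is $M=M(k,s)$ with the following property. For any pairwise anticomplete induced paths $W_1,\dots,W_M$, there are a set $R_0\subseteq\bigcup_iN(W_i)$ that is a union of $O_{k,s}(1)$ atoms, and a set $I\subseteq[M]$ of size $s$, such that
$$N(W_i)\cap N(W_j)\subseteq R_0\qquad\text{for all distinct } i,j\in I.$$

*Proof.* Fix an integer $r>\binom{k+2}{2}k^2+2$. Choose $M$ so that every red/blue colouring of the pairs of $[M]$ has a red $r$-clique or a blue $s$-clique.

Initially let $R_0$ be the union of the atoms given by Lemma 5 for all choices of $k+1$ of the paths. Every vertex outside $R_0$ then has neighbours in at most $k$ of the paths. Process the pairs $e=\{i,j\}$ one at a time:

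- If $N(W_i)\cap N(W_j)\subseteq R_0$, colour $e$ blue.
- Otherwise colour $e$ red and choose $x_e\in (N(W_i)\cap N(W_j))\setminus R_0$. This vertex lies on none of the paths. For every $l$ with $x_e\notin N(W_l)$, add the atom $N(x_e)\cap N(W_l)$ to $R_0$.

A blue $s$-clique proves the lemma, so suppose there is a red $r$-clique. Choose a uniformly random $(k+2)$-subset $J$ of it. The expected number of pairs $e\subseteq J$ such that $x_e\in N(W_l)$ for some $l\in J\setminus e$ is at most $\binom{k+2}2k^2/(r-2)<1$. Fix $J$ with no such pair.

The vertices $x_e$ with $e\subseteq J$ are then distinct. They are also pairwise nonadjacent. Indeed, suppose $e$ was processed before $f$, and take $l\in f\setminus e$. When $x_f\in N(W_l)$ was chosen, $R_0$ already contained $N(x_e)\cap N(W_l)$.

Fix distinct $a,b\in J$. The $k$ sets $W_l\cup\{x_{\{a,l\}},x_{\{b,l\}}\}$, for $l\in J\setminus\{a,b\}$, contradict Lemma 4(b) for $W_a$ and $W_b$. ∎

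Next we separate two sets with no common neighbour, while nearly avoiding a prescribed set of bounded degree.

**Lemma 7.** Every induced subgraph $H$ of $G$ has a family $\mathcal Y(H)$ of $n^{O_k(1)}$ vertex sets with the following property. Let $U,V$ be anticomplete connected sets in $H$ with no common neighbour in $H$, and let $W\subseteq V(H)$ induce a graph of maximum degree at most $k$. Then some $Y\in\mathcal Y(H)$ is disjoint from $U\cup V$, separates $U$ from $V$ in $H$, and satisfies $|Y\cap W|\le k^2$.

*Proof.* We work in $H$. We construct $Y$ and show that it takes only $n^{O_k(1)}$ values as $U,V,W$ vary.

Let $D$ be the component of $H-N[N[U]]$ containing $V$. Every vertex of $N(D)$ is at distance exactly two from $U$. By Lemma 4(a), fewer than $k$ vertices of $N(U)$ dominate $N(D)$. These vertices are anticomplete to $D$, so $N(D)$ is a union of fewer than $k$ traces. Since $D$ is a component of $H-N(D)$, there are $n^{O_k(1)}$ possibilities for $D$.

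Put $X=N(D)\cap W$ and $D^+=D\cup X$. Then $D^+$ is anticomplete to $U$. Let $C$ be the component of $H-N[D^+]$ containing $U$, and set $Y=N(C)$. We have $Y\subseteq N(D^+)$, so $Y$ avoids $U\cup V$ and separates $U$ from $V$.

The set $X\subseteq N(D)\setminus N[C]$ dominates $Y\setminus N(D)\subseteq N(C)\setminus N[D]$. By Lemma 4(a), so does some $X'\subseteq X$ with $|X'|<k$. Hence
$$Y=(N(D)\cap N(C))\ \cup\ \bigcup_{x\in X'}(N(x)\cap N(C)).$$
Given $D$, the first term has at most $n^{k+1}$ possibilities by Lemma 4(d). The other terms are traces. So $Y$ has $n^{O_k(1)}$ possibilities.

Finally, $Y$ avoids $X=N(D)\cap W$. Every vertex of $Y\cap W$ therefore has a neighbour in $X'\subseteq W$, and so $|Y\cap W|\le k^2$. ∎

**Proposition 8.** For every $s$ there are constants $M,c$, depending only on $k,s$, and a family $\mathcal R$ of at most $n^c$ subsets of $V(G)$ with the following property.

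Suppose $G[W]$ has maximum degree at most $k$ and has a component that is a path. Let $W_1,\dots,W_M$ be pairwise anticomplete subpaths of this component. Then there are $R\in\mathcal R$ and $I\subseteq[M]$ with $|I|=s$ such that:

1. $|R\cap W|\le c$.
2. If $i,j\in I$ are distinct, and $K,K'$ are components of $G-R$ meeting $W_i,W_j$ respectively, then $K\ne K'$ and no vertex of $W$ has neighbours in both $K$ and $K'$.

*Proof.* Take $M,R_0,I$ from Lemma 6. The set $R_0$ avoids every $W_i$, and $|R_0\cap W|\le2M$.

For each pair of distinct $i,j\in I$, apply Lemma 7 in $G-R_0$ to $W_i$, $W_j$ and $W\setminus R_0$. Let $R_1$ be the union of $R_0$ and the resulting separators. There are $n^{O_{k,s}(1)}$ possibilities for $R_1$. The set $Z=R_1\cap W$ has size at most $2M+s^2k^2$.

Put $R=R_1\cup N[Z]$. This set also has $n^{O_{k,s}(1)}$ possibilities, and $|R\cap W|\le(k+1)|Z|$.

Components $K,K'$ as in statement 2 lie in different components of $G-R_1$. A vertex of $W$ with neighbours in both must therefore lie in $Z$. This is impossible, since $N[Z]\subseteq R$. ∎

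## 4. From separators to paths

Give the vertices of $G$ the weights $2^1,\dots,2^n$, so that different vertex sets have different weights. Call a path *special* if, for some full component $A$ of some nonempty minimal separator, it is the lightest path in $G[A]$ between its ends. Special paths are induced.

The idea of dominating a separator by few induced paths comes from [6].

**Lemma 9.**

(a) If $G$ has $\sigma$ special paths, then it has at most $1+\sigma^{2k}$ minimal separators.

(b) To each special path $P$ one can assign induced paths $Q_1(P),\dots,Q_k(P)$, its *guards*, which need not be distinct or disjoint, such that:

- their union is anticomplete to $P$ and induces a graph of maximum degree at most $k$;
- if $L$ is a subpath of $P$ and $L'$ is a lighter path in $G$ with the same ends, then some interior vertex of $L'$ has a neighbour on a guard of $P$.

*Proof.* Let $S\ne\emptyset$ be a minimal separator with distinct full components $A,B$.

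(a) Fix $a\in A$. The lightest paths in $G[A]$ from $a$ to the vertices of $A$ together dominate $S$. By Lemma 4(c) with $C=B$, a minimal subfamily dominating $S$ has fewer than $k$ members. Let $A'$ be its union, and define $B'\subseteq B$ in the same way. Then $S=N(A')\cap N(B')$, so $S$ is determined by two $k$-tuples of special paths.

(b) Suppose $S$ and $A$ witness that $P$ is special. Let $\tilde B$ be a minimal connected subset of $B$ dominating $S$.

Suppose a spanning tree of $G[\tilde B]$ has $k$ distinct leaves $y_1,\dots,y_k$. By minimality, for each $i$ there is $x_i\in S$ whose only neighbour in $\tilde B$ is $y_i$. Then $(A,\tilde B\setminus\{y_i\}_i,\{x_i\}_i,\{y_i\}_i)$ is a $k$-creature. So every spanning tree of $G[\tilde B]$ has fewer than $k$ leaves.

A breadth-first search tree has at least as many leaves as the degree of its root, and its paths from the root are induced. Hence $G[\tilde B]$ has maximum degree less than $k$, and $\tilde B$ is a union of $k$ induced paths. These are the guards.

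If $L'$ avoided $S$, it would lie in $A$, and $(P\setminus L)\cup L'$ would contain a path lighter than $P$ with the same ends. So some interior vertex of $L'$ lies in $S$, and this vertex has a neighbour in $\tilde B$. ∎

The next lemma cuts the words of a large family into blocks, so that no block is constant on a large subfamily.

**Lemma 10.** Let $M\ge1$ and $\Lambda>2n^2$. Let $\mathcal P$ be a set of at least $(2n^2\Lambda)^M$ words over an $n$-letter alphabet, all of the same length, which is at most $n$. Then there is $\mathcal P^*\subseteq\mathcal P$ with $|\mathcal P^*|\ge|\mathcal P|/2$, and for each $P\in\mathcal P^*$ a division of a prefix of $P$ into $M$ consecutive *blocks* of length at least two, such that the following holds. For every $i\in[M]$ and every word $u$, at most $|\mathcal P|/\Lambda$ members of $\mathcal P^*$ have $i$th block equal to $u$.

*Proof.* Let $f(\pi)$ be the number of words in $\mathcal P$ with prefix $\pi$. Discard every word that has a prefix $\pi v$, with $v$ a letter, such that $f(\pi v)<f(\pi)/(2n^2)$. For each length of $\pi$, this discards at most $|\mathcal P|/(2n)$ words. So the set $\mathcal P^*$ of remaining words has size at least $|\mathcal P|/2$.

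For $P\in\mathcal P^*$, let $\pi_0$ be the empty word, and let $\pi_i$ be the shortest prefix of $P$ with $f(\pi_i)\le f(\pi_{i-1})/\Lambda$. Each letter of $P$ decreases $f$ by a factor of at most $2n^2$. Hence $f(\pi_i)\ge f(\pi_{i-1})/(2n^2\Lambda)$, and $\pi_i$ is at least two letters longer than $\pi_{i-1}$. Since $f(P)=1$, the lower bound on $|\mathcal P|$ ensures that $\pi_1,\dots,\pi_M$ all exist. The $i$th block is the part of $\pi_i$ after $\pi_{i-1}$.

If $\pi_{i-1}(P)$ is a prefix of another word $P'\in\mathcal P^*$, then $\pi_{i-1}(P')=\pi_{i-1}(P)$. So no value $\pi$ of $\pi_{i-1}$ is a proper prefix of another, and the sum of $f(\pi)$ over these values is at most $|\mathcal P|$. For a given $\pi$, the number of members with $\pi_{i-1}=\pi$ and $i$th block $u$ is either zero or at most $f(\pi u)\le f(\pi)/\Lambda$. Summing over $\pi$ finishes the proof. ∎

## 5. Proof of Theorem 1

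Assume that $G$ has no induced $t$-twisted chain. By Ramsey's theorem, choose $r$ so that every 16-colouring of the triples of an $r$-set has a homogeneous subset of size $2k+2t+1$. Put $s=kr^2$, and take $M,c,\mathcal R$ from Proposition 8.

Let $\Lambda=n^{c'+4}$, where $c'$ is a constant fixed in Step 1 that depends only on $k,M,c$. We show that there are fewer than $(2n^2\Lambda)^M$ special paths of each length. By Lemma 9(a), this proves the theorem.

Suppose instead that $\mathcal P$ is a set of at least $(2n^2\Lambda)^M$ special paths of one length. Orient these paths and their guards, and regard them as words. Apply Lemma 10 to $\mathcal P$.

### Step 1: Many paths are cut in the same way

For $P\in\mathcal P^*$, let $W(P)$ be the union of $P$ and its guards. Let $W_i(P)$ be the $i$th block of $P$ without its last vertex. Proposition 8 applies to these sets and gives $R(P)$ and $I(P)$.

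*Mark* the vertices of $R(P)\cap W(P)$ and both ends of each block. A *gap* of $P$, or of one of its guards, is a maximal subpath of unmarked vertices. Each gap lies in one component of $G-R(P)$. The *pattern* of such a path is the word obtained by keeping its marked vertices and replacing each gap with the name of the component containing it.

The *signature* of $P$ consists of $R(P)$, $I(P)$, the list of the ends of the blocks, and the patterns of $P,Q_1(P),\dots,Q_k(P)$. Each pattern has length at most $2(c+2M)+1$. So there are at most $n^{c'}$ signatures, for a constant $c'$ depending only on $k,M,c$.

Some signature is shared by a family $\mathcal F\subseteq\mathcal P^*$ with
$$|\mathcal F|\ge\frac{|\mathcal P|}{2n^{c'}}>\frac{|\mathcal P|}{\Lambda}.$$
By Lemma 10, none of the $M$ blocks is constant on $\mathcal F$.

Write $R,I$ for the common values of $R(P),I(P)$ on $\mathcal F$. Gaps belonging to different members *correspond* if they occupy the same position in the same one of the $k+1$ patterns. Corresponding gaps lie in the same component of $G-R$. From now on, $P$ is one fixed member of $\mathcal F$.

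### Step 2: Each block indexed by $I$ gives a twist

Let $i\in I$. Two members of $\mathcal F$ have different $i$th blocks, so they differ in a pair of corresponding gaps inside that block. Together with the two marked vertices next to them, these gaps form distinct induced paths with the same ends. Such paths have different vertex sets, and hence different weights. Name the two members $F_i^0,F_i^1$, so that the gap of $F_i^1$ is the lighter one.

By Lemma 9(b), there are $j(i)\in[k]$ and an edge $z_iy_i$ such that $z_i$ lies in this gap of $F_i^1$ and $y_i\in Q_{j(i)}(F_i^0)$. The vertex $y_i$ is unmarked. Otherwise it would also lie on $Q_{j(i)}(F_i^1)$, which is anticomplete to $F_i^1$. Thus $z_i$ and $y_i$ lie in one component $K_i$ of $G-R$.

The gap of $P$ corresponding to the gap of $z_i$ lies in $K_i\cap W_i(P)$. Proposition 8 therefore gives:

> **(1)** The components $K_i$, for $i\in I$, are distinct, and no vertex of $W(P)$ has neighbours in two of them.

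Keep $r^2$ indices $i$ with the same value $j(i)=j$, and put $Q=Q_j(P)$. Choose a vertex $g_i$ in the gap of $P$ corresponding to the gap of $z_i$. Choose a vertex $h_i$ in the gap of $Q$ corresponding to the gap of $y_i$. Both lie in $K_i$.

By the Erdős–Szekeres theorem, we can keep $r$ indices and renumber them so that $g_1,\dots,g_r$ occur in this order on $P$ and $h_1,\dots,h_r$ occur in this order on $Q$. If necessary, we reverse the $j$th guard of every member of $\mathcal F$.

### Step 3: The twists can be made local

Colour each triple $a<b<d$ by recording which of the following four statements hold:

- $K_a$ meets $P[g_b,g_d]$;
- $K_d$ meets $P[g_a,g_b]$;
- $K_a$ meets $Q[h_b,h_d]$;
- $K_d$ meets $Q[h_a,h_b]$.

Pass to a homogeneous set, and renumber it $1,\dots,2k+2t+1$ in order.

Suppose the first statement holds for all its triples. Then $K_1$ and $K_2$ both meet each of the $k$ disjoint paths $P[g_{2l+1},g_{2l+2}]$, for $l\in[k]$. In the $l$th path, take a minimal subpath meeting both $K_1$ and $K_2$, and let $L_l$ be its interior. The sets $L_l$ are nonempty and avoid $K_1\cup K_2$. They are pairwise anticomplete because $P$ is induced. By (1), they contradict Lemma 4(b) for $K_1$ and $K_2$.

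The other three statements are excluded symmetrically. In particular:

> **(2)** For $i\in[t]$, the only one of $K_2,K_4,\dots,K_{2t}$ that meets $P[g_{2i-1},g_{2i+1}]\cup Q[h_{2i-1},h_{2i+1}]$ is $K_{2i}$.

### Step 4: Exchanging gaps

Let $x\in\{0,1\}^t$. Assign the member $F_{2i}^{x_i}$ to the component $K_{2i}$, for each $i\in[t]$. Assign $P$ to every other component of $G-R$.

Form $P^x$ from the pattern of $P$ by replacing each occurrence of a component with the corresponding gap of the member assigned to it. Form $Q^x$ from the pattern of $Q$ in the same way, using the $j$th guards.

> **(3)** $P^x$ and $Q^x$ are anticomplete induced paths.

To see this, consider any two entries of these sequences. If they lie in gaps taken from different members, then they lie in different components of $G-R$. They are thus distinct and nonadjacent, and they are not consecutive. Otherwise, since the marked vertices are common to all members, both entries occur in corresponding positions of $F$ and $Q_j(F)$ for a single $F\in\mathcal F$. They are then distinct, and adjacent exactly when they are consecutive on one path. This proves (3).

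Put $p_i=g_{2i+1}$ and $q_i=h_{2i+1}$ for $0\le i\le t$. These vertices lie on $P^x$ and $Q^x$, respectively, for every $x$. They form an independent set, because $P$ is anticomplete to $Q$ and the components $K_{2i+1}$ are distinct.

By (2), the subpaths $P^x[p_{i-1},p_i]$ and $Q^x[q_{i-1},q_i]$ depend only on $x_i$. Call them $P_i^{x_i}$ and $Q_i^{x_i}$. Let $X_i$ be the union of the interiors of $P_i^0,P_i^1,Q_i^0,Q_i^1$.

Any two coordinates of $x$ can be prescribed independently. Hence (3) shows that the sets $X_i$ are pairwise anticomplete, contain no terminal, and satisfy (T1). It also shows that $P_i^e$ is anticomplete to $Q_i^e$ for $e=0,1$. Finally, the edge $z_{2i}y_{2i}$ joins $P_i^1$ to $Q_i^0$, so (T2) holds.

We have found an induced $t$-twisted chain, a contradiction. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

**Observation 11.** Let $a,b$ be vertices of a graph. Let $(C_1,D_1),\dots,(C_m,D_m)$ be pairs of anticomplete connected sets with $a\in C_i$ and $b\in D_i$. Suppose that $C_i\cup C_j$ is not anticomplete to $D_i\cup D_j$ whenever $i\neq j$. Then the graph has at least $m$ minimal separators.

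*Proof.* The set $N(C_i)$ contains a minimal $a$–$b$ separator $S_i$, which avoids $C_i\cup D_i$. If $S_i=S_j$ with $i\ne j$, this separator avoids the connected set $C_i\cup C_j\cup D_i\cup D_j$, which contains both $a$ and $b$. This is impossible. ∎

In a $t$-twisted chain, apply this to the pairs $(\bigcup_iP_i^{x_i},\bigcup_iQ_i^{x_i})$ for $x\in\{0,1\}^t$. It follows that the chain has at least $2^t$ minimal separators.

We use two published results.

- **Gartland and Lokshtanov [7].** A CMSO-definable hereditary class that contains a $k$-creature for every $k$ is feral.
- **Courcelle [3].** Fix a CMSO sentence $\varphi$. Call two graphs with four labelled terminals *equivalent* if gluing them along the terminals to any third such graph always gives the same truth value of $\varphi$. This relation has finitely many classes.

Let $\varphi$ define $\mathcal G$. If $\mathcal G$ excludes both obstructions for some $k$, it is tame by Theorem 1. If it contains arbitrarily large creatures, it is feral by [7]. Otherwise, being hereditary, it contains $t$-twisted chains for arbitrarily large $t$. We finish with a replacement argument of the kind used for critters in [7].

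From each equivalence class that contains a 1-twisted chain, fix one such chain as a representative. Let $b$ bound the number of vertices of these representatives. In a $t$-twisted chain in $\mathcal G$, each $X_i$ with its four terminals induces a 1-twisted chain. Replace these one at a time with their representatives.

The result is a $t$-twisted chain in $\mathcal G$. It has at most $bt$ vertices and at least $2^t$ minimal separators. Thus $\mathcal G$ is feral. ∎

## 7. Proof of Theorem 3

We construct twisted chains whose twists cannot be shortened by contraction.

### The construction

Fix positive integers $m_1\le m_2\le\cdots$, and put
$$\rho(n)=\max\{r\ge0: m_1+\dots+m_r\le n\}.$$
For $r\ge1$ and $d\ge2$, let $\ell=m_1+\dots+m_r$. Split $[\ell]$ into consecutive intervals of lengths $m_1,\dots,m_r$. The graph $G_{r,d}$ consists of:

- *spine vertices* $u_0,\dots,u_\ell,v_0,\dots,v_\ell$;
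- for each $i\in[\ell]$ and *colour* $\gamma\in[d]$, a *coloured vertex* $u_i^\gamma$ adjacent to $u_{i-1},u_i$, and a coloured vertex $v_i^\gamma$ adjacent to $v_{i-1},v_i$;
- an edge between every two vertices of different colours whose indices lie in the same interval.

Let $\mathcal H$ be the class of all induced minors of the graphs $G_{r,d}$.

Choosing one colour for each interval gives a $u_0$–$u_\ell$ path and a $v_0$–$v_\ell$ path that are anticomplete. By Observation 11, $G_{r,d}$ has at least $d^r$ minimal separators. For fixed $r$ it has $O(d)$ vertices, so $\mathcal H$ is not tame.

The *zone* $Z_j$ consists of the coloured vertices of the $j$th interval and their spine neighbours. Its *boundary* consists of its first and last $u$-spine vertices and its first and last $v$-spine vertices. Only these four vertices can have neighbours outside $Z_j$. Every edge has a coloured end and lies in exactly one zone.

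Let $Z_j^\gamma$ consist of the spine vertices of $Z_j$ and its vertices of colour $\gamma$. It induces two anticomplete paths. The indices of the zones met by a connected set form an interval. We say that the set *crosses* $Z_j$ if it meets both $Z_{j-1}$ and $Z_{j+1}$. We use three facts.

- **(F1)** If anticomplete sets $C,D$ both contain coloured vertices of $Z_j$, then $(C\cup D)\cap Z_j\subseteq Z_j^\gamma$ for some $\gamma$.
- **(F2)** If anticomplete connected sets $C,D$ both cross $Z_j$, then $C\cap Z_j$ and $D\cap Z_j$ are the two paths of some $Z_j^\gamma$. In particular, every other vertex of $Z_j$ has neighbours in both.
- **(F3)** If $C$ is connected, then $C\cap Z_j$ has at most four components. If also $C\cap Z_j\subseteq Z_j^\gamma$, then $C\cap Z_j$ has at most eight neighbours in $Z_j^\gamma$.

Fact (F1) holds because vertices of different colours in a zone are adjacent. Fact (F2) follows from (F1), since each set contains a path through the zone. For (F3), if there are several components, then each contains a boundary vertex.

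For a fixed induced-minor model of a graph $H$, we write $\hat s$ for the branch set of $s\in V(H)$, and $\hat U$ for the union of the branch sets of $U\subseteq V(H)$.

**Lemma 12.** Every graph in $\mathcal H$ is 49-creature-free.

*Proof.* First, a creature $(A,B,X,Y)$ in an induced minor yields one of the same size in the host graph. In $\hat x_i$, take a shortest path from $N(\hat A)$ to $N(\hat y_i)$, ending at $x_i'$. In $\hat y_i$, take a shortest path from $N(\hat B)$ to $N(x_i')$, ending at $y_i'$. Add the other vertices of these paths to $\hat A$ and $\hat B$, respectively. This gives a creature with matching edges $x_i'y_i'$.

So suppose $(A,B,X,Y)$ is a 49-creature in $G_{r,d}$. If five zones contain matching edges $x_iy_i$, then both $A$ and $B$ cross the middle one of the five. By (F2), some $x_i$ then has a neighbour in $B$, which is impossible.

Hence some zone $Z_j$ contains at least 13 matching edges. At least nine of them, say $x_1y_1,\dots,x_9y_9$, avoid its boundary. For $i\le9$, each of $A\cup\{x_i\}$ and $B\cup\{y_i\}$ contains an edge of $Z_j$, and therefore a coloured vertex of $Z_j$.

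Apply (F1) to $A\cup\{x_i\}$ and $B\cup\{y_l\}$ for all distinct $i,l\le9$. All these sets must use the same colour $\gamma$ in $Z_j$. Thus $A\cap Z_j\subseteq Z_j^\gamma$ has nine neighbours $x_1,\dots,x_9$ in $Z_j^\gamma$, contradicting (F3). ∎

**Lemma 13.** Every $H\in\mathcal H$ with $n\ge2$ vertices has $n^{O(1+\rho(n))}$ minimal separators. The implied constant is absolute.

*Proof.* Fix a model of $H$ in some $G_{r,d}$. Call a colour $\gamma$ *feasible* for $Z_j$ if $\hat U\cap Z_j=Z_j^\gamma$ for some $U\subseteq V(H)$. Call $Z_j$ *free* if it has at least two feasible colours.

Suppose $U_1,U_2$ witness distinct feasible colours $\gamma_1,\gamma_2$ for $Z_j$. Then $\hat U_1\setminus\hat U_2$ is a union of branch sets, and every vertex of colour $\gamma_1$ in $Z_j$ is isolated in it. So these $2m_j$ vertices are singleton branch sets. Consequently there are at most $\rho(n)$ free zones.

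If $Z_j$ has exactly one feasible colour $\gamma$, put $E_j=\{s\in V(H):\hat s\subseteq Z_j\setminus Z_j^\gamma\}$. Otherwise put $E_j=\emptyset$. The sets $E_j$ are pairwise disjoint, so there are at most $n^2$ distinct unions of consecutive sets $E_j$, including the empty union.

Let $S$ be a minimal separator of $H$ with distinct full components $A,B$. We claim:

> **(4)** There is a union $E\subseteq S$ of consecutive sets $E_j$ such that $S\setminus E$ is dominated by at most $26+\rho(n)$ vertices of $A\cup B$.

If no zone meets both $\hat A$ and $\hat B$, then two spine vertices separate these sets. In that case $|S|\le2$, and (4) holds with $E=\emptyset$.

Otherwise let $Z_\alpha,\dots,Z_\beta$ be the zones meeting both sets. Put $S_j=\{s\in S:\hat s\cap Z_j\ne\emptyset\}$. Every $\hat s$ with $s\in S$ has neighbours in both $\hat A$ and $\hat B$, so it cannot lie entirely before $Z_\alpha$ or entirely after $Z_\beta$. Hence $S=S_\alpha\cup\dots\cup S_\beta$.

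*Suppose $\alpha<j<\beta$.* By (F2), we have $(\hat A\cup\hat B)\cap Z_j=Z_j^\gamma$ for some $\gamma$, which is thus feasible. Moreover,
$$S_j=\{s\in V(H):\hat s\subseteq Z_j\setminus Z_j^\gamma\}.$$
If $Z_j$ is not free, then $S_j=E_j$. If $Z_j$ is free, then $S_j$ is dominated by one vertex of $A$, namely any vertex whose branch set contains a coloured vertex of $Z_j$.

*Suppose $j\in\{\alpha,\beta\}$.* At most four members of $S_j$ have a boundary vertex of $Z_j$ in their branch set. The branch sets of the other members lie in $Z_j$ and have neighbours in both $\hat A\cap Z_j$ and $\hat B\cap Z_j$. There are two cases.

- One of $\hat A\cap Z_j$ and $\hat B\cap Z_j$ has no coloured vertex. It is then independent, so it has at most four vertices by (F3). At most four vertices of $A\cup B$ therefore dominate these other members.
- Both contain coloured vertices. By (F1), they lie in some $Z_j^\gamma$. One vertex of $A$ dominates all members whose branch set meets $Z_j\setminus Z_j^\gamma$. By (F3), at most eight members remain.

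In either case, at most 13 vertices of $A\cup B$ dominate $S_j$. This proves (4), with $E=\bigcup_{\alpha<j<\beta}E_j$.

For $x\in A$, the set $N(x)\cap S=N(x)\cap N(B)$ is a trace in $H$, and symmetrically for $x\in B$. By (4), $S$ is the union of $E$ and at most $26+\rho(n)$ traces. By Lemmas 12 and 4(d), $H$ has at most $n^{51}$ traces. The bound follows. ∎

**Proof of Theorem 3.** For (a), take $m_j=j$. Then $G_{r,2}$ has $O(r^2)$ vertices and at least $2^r$ minimal separators, so $\mathcal H$ is not quasi-tame. Since $\rho(n)\le\sqrt{2n}$, Lemma 13 gives the upper bound $2^{O(\sqrt n\log n)}$, so $\mathcal H$ is not feral.

For (b), let $m_j$ grow fast enough that $1+\rho(n)=o(g(n))$. We have seen that $\mathcal H$ is not tame, and Lemma 13 gives the required upper bound. ∎
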